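\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\zn}{\mathbb{Z}^{N}}
\newcommand{\A}{\alpha}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of error bounds for fractional HJB equations]
{A short proof of precise error bounds for monotone approximations of fractional HJB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the error bounds of Chowdhury and Jakobsen for monotone approximations of fractional Hamilton-Jacobi-Bellman (HJB) equations of order $\sigma\in(0,2)$. It covers both (i) strongly degenerate and (ii) weakly non-degenerate problems. In case (ii) the original proof relies on fractional heat kernels, linear regularity theory, and fractional regularity estimates for each scheme. We need none of these. Semiconcavity of the numerical solution turns a bound on the averaged error into a pointwise bound, and this works for every monotone, translation invariant, and consistent scheme. For diffusion corrected difference-quadrature schemes we recover the known rates. For powers of the discrete Laplacian we improve the rates from $\frac12$ and $\frac\sigma2$ to $\frac2{2+\sigma}$ and $\frac{2\sigma}{2+\sigma}$.
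\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we revisit the error analysis of monotone schemes for the nonlocal Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{eq}
\sup_{\A\in\mathcal A}\big\{f^\A(x)+c^\A(x)u(x)-\I^\A u(x)\big\}=0\quad\text{in}\quad\rn,
\end{equation}
where
\[
\I^\A\phi(x)=\int_{\rn\setminus\{0\}}\Big(\phi(x+\eta^\A(z))-\phi(x)-\eta^\A(z)\cdot D\phi(x)\,1_{|z|<1}\Big)\nu_\A(dz)
\]
is a L\'evy operator of order at most $\sigma\in(0,2)$. Such equations describe value functions of discounted control problems for jump processes. All the operators $\I^\A$ may degenerate (the \emph{strongly degenerate} case), and the solution is then in general only Lipschitz. If at least one of them is elliptic of order $\sigma$, the equation is called \emph{weakly non-degenerate}.

Two monotone discretizations of $\I^\A$ concern us. The first replaces the small jumps by a diffusion and uses quadrature for the others \cite{AR,JKL,BJK}. The second applies to the fractional Laplacian, and replaces it by the same power of the discrete Laplacian \cite{CRSTV,DEJ}. Chowdhury and Jakobsen \cite[Theorems 3.6, 3.8, and 4.2]{CJ} proved that the errors of these two schemes are of order
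\begin{equation}\label{known}
h^{s\frac{4-\sigma}{4+\sigma}}\qquad\text{and}\qquad h^{\frac s2},
\end{equation}
respectively. Here $s=\sigma$ for weakly non-degenerate equations with $\sigma>1$, and $s=1$ otherwise. We know of no other proof of these bounds. The later paper \cite{CJL} studies the second scheme for more general equations, but gives a rate only for smooth solutions.

The standard tool for convex equations is Krylov's regularization argument \cite{Kr,BJ}. Up to a small error, a mollification $u^\eps$ of the solution is a subsolution of the scheme, and a mollification $u_h^\eps$ of the numerical solution is a subsolution of the equation. To conclude, one usually needs the same regularity for $u_h$ as for $u$. This is easy when $s=1$, and it is the main difficulty when $s=\sigma>1$. Following the work of Dong and Krylov \cite{DK} on local equations, the proof in \cite{CJ} first bounds discrete fractional derivatives of $u_h$. It then regularizes with fractional heat kernels, applies H\"older estimates for linear nonlocal equations, and tracks the truncation errors through each step. This is done separately for each scheme.

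\medskip
\noindent\textbf{Our main contributions:}

\medskip
\noindent(a) \emph{An error analysis with no fractional regularity of the scheme.} Put $E=\|u-u_h\|_{L^\infty}$. The derivatives of $u_h^\eps$ can be bounded in terms of $E$ and the regularity of $u$, so Krylov's argument controls $u_h^\eps-u$ up to a small multiple of $E$. To return from $u_h^\eps$ to $u_h$ we use the inequality
\[
u_h\le 2u_h^\eps-u_h^{2\eps}+C\eps^\sigma,
\]
which is just semiconcavity. The last function enters with a minus sign, so the easy half of the error bound takes care of it. The result is Theorem \ref{thm:main}, which covers both schemes at once.

\medskip
\noindent(b) \emph{A direct proof of the regularity of $u$ that is needed.} Semiconcavity and one elliptic operator make the second differences of $u$ absolutely integrable against $|z|^{-N-\sigma}$. All estimates on $u^\eps$ follow from this by bounding the mollifier pointwise, see Lemma \ref{lem:reg}.

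\medskip
\noindent(c) \emph{Better rates for powers of the discrete Laplacian.} A scaled truncation error bound replaces $h^{s/2}$ in \eqref{known} by $h^{2s/(2+\sigma)}$, see Theorem \ref{thm:pow}.

\medskip
Several ingredients are borrowed. Combining semiconcavity with the inequality for one elliptic operator is the idea behind the regularity results in \cite{DK,CJ}, and it is familiar from obstacle problems \cite{Si,RW}. Absolute integrability of second differences is a step in the nonlocal Evans-Krylov theorem of Caffarelli and Silvestre \cite{CS}. For first order equations, semiconcavity of numerical solutions has been used to prove error bounds in integral norms \cite{LT,BC}. We have not seen the absorption argument in (a) elsewhere.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:setting} contains the assumptions and the general error bound. In Sections \ref{sec:dq} and \ref{sec:pow} we check its hypotheses for the two schemes, and in Section \ref{sec:proof} we prove it. The standard uniqueness result for viscosity solutions, which is quoted from the literature in \cite{CJ}, is proved in the appendix for completeness.

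\section{Fractional HJB equations and monotone schemes}\label{sec:setting}

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_{0,1}$ for its sum with the Lipschitz seminorm. The space $C_b^\infty$ consists of the smooth functions on $\rn$ which are bounded along with all their derivatives. We set
\[
d_y^2\phi(x)=\phi(x+y)-2\phi(x)+\phi(x-y),\qquad
[\phi]_\eps=\eps^2\|D^2\phi\|+\eps^4\|D^4\phi\|.
\]
Constants $C$ depend only on $N$ and the constants in the assumptions.

\subsection{Assumptions on the equation}
Fix $\sigma\in(0,2)$ and $\lambda,K>0$. The following conditions are to hold for all $\A\in\mathcal A$.
\begin{itemize}
\item[(A.1)] $c^\A\ge\lambda$ and $\|f^\A\|_{0,1}+\|c^\A\|_{0,1}\le K$.
\smallskip
\item[(A.2)] $\eta^\A$ is a Borel function with $|\eta^\A(z)|\le K|z|$ for $|z|<1$, and $\nu_\A$ is a nonnegative measure with $\nu_\A(\{|z|\ge r\})\le Kr^{-\sigma}$ for $0<r\le1$.
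\smallskip
\item[(A.3)] On $\{|z|<1\}$, $\nu_\A$ is symmetric and $\eta^\A$ is odd.
\end{itemize}
For weakly non-degenerate equations we add two more conditions.
\begin{itemize}
\item[(B.1)] There is $\A_0\in\mathcal A$ such that on $\{|z|<1\}$,
\[
\nu_{\A_0}(dz)\ge K^{-1}|z|^{-N-\sigma}dz\qquad\text{and}\qquad|\eta^{\A_0}(z)-z|\le K|z|^2.
\]
\item[(B.2)] $c^\A\equiv\lambda$, and there is $p>\sigma$ such that $d_y^2f^\A(x)\ge-K|y|^p$ for all $\A,x,y$.
\end{itemize}

\begin{rem}
These conditions follow from those of \cite{CJ}. There $\nu_\A$ has density at most $C|z|^{-N-\sigma}$ in the unit ball and uniformly bounded mass outside, which gives the bound in (A.2). In the weakly non-degenerate case, $c^\A\equiv\lambda$ and the $f^\A$ are bounded in $C^{1,\beta}$ for some $\beta>(\sigma-1)^+$, which gives (B.2) with $p=1+\beta$.
\end{rem}

For $q>\sigma$ and $0<r\le1$, (A.2) implies
\begin{equation}\label{mom}
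\int_{|z|<r}|z|^q\,\nu_\A(dz)\le\int_0^rqt^{q-1}Kt^{-\sigma}dt=\frac{qK}{q-\sigma}\,r^{q-\sigma}.
\end{equation}
In particular,
\begin{equation}\label{Ibd}
\|\I^\A\phi\|\le C\big(\|\phi\|+\|D^2\phi\|\big).
\end{equation}

A function $u\in C_b(\rn)$ is a \emph{viscosity subsolution} of \eqref{eq} if
\[
\sup_{\A\in\mathcal A}\big\{f^\A(x)+c^\A(x)u(x)-\I^\A\phi(x)\big\}\le0
\]
whenever $\phi\in C_b^\infty$ and $u-\phi$ has a global maximum at $x$. For a \emph{supersolution} the reverse inequality is required at global minima, and a \emph{solution} is both. Solutions according to the other usual definitions \cite{JK,BI} are solutions in this sense.

\subsection{A general error bound}
For $h\in(0,1)$ and $\bj\in\zn$, let $x_\bj=h\bj$. We consider schemes
\begin{equation}\label{scheme}
F_h[u_h]:=\sup_{\A\in\mathcal A}\big\{f^\A+c^\A u_h-\I_h^\A u_h\big\}=0\quad\text{in}\quad\rn
\end{equation}
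with the following properties.
\begin{itemize}
\item[(S.1)] \textbf{Monotonicity and translation invariance:} There are constants $\kappa^\A_{h,\bj}\ge0$, with $\sup_\A\sum_\bj\kappa^\A_{h,\bj}<\infty$ for each $h$, such that
\[
\I_h^\A\phi(x)=\sum_{\bj\in\zn}\big(\phi(x+x_\bj)-\phi(x)\big)\kappa^\A_{h,\bj}.
\]
\item[(S.2)] \textbf{Consistency:} There is $\theta>0$ such that for all $\A$, $h$, and $\phi\in C_b^\infty$,
\[
\|\I^\A\phi-\I^\A_h\phi\|\le K[\phi]_\ell\qquad\text{where}\qquad\ell=h^\theta.
\]
\end{itemize}

\begin{thm}\label{thm:main}
Assume (A.1), (A.2), (S.1), and (S.2).
\begin{itemize}
\item[(a)] Equation \eqref{eq} has a unique viscosity solution $u\in C_b(\rn)$, the scheme \eqref{scheme} has a unique solution $u_h\in C_b(\rn)$, and
\[
\|u-u_h\|\le Ch^{\theta}.
\]
\item[(b)] If also $\sigma>1$ and (A.3), (B.1), and (B.2) hold, then
\[
\|u-u_h\|\le Ch^{\theta\sigma}.
\]
\end{itemize}
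\end{thm}

The proof is given in Section \ref{sec:proof}. To apply the theorem to a scheme, we only have to check (S.1) and find $\theta$.

\section{The diffusion corrected difference-quadrature scheme}\label{sec:dq}

Let $i_h[\psi]=\sum_\bj\psi(x_\bj)\omega_\bj$ denote multilinear interpolation on $h\zn$. Then $\omega_\bj\ge0$, $\sum_\bj\omega_\bj=1$, and $\|i_h[\psi]-\psi\|\le Ch^2\|D^2\psi\|$. For $\delta\in(0,1)$, let $b_1^\A,\dots,b_N^\A$ be the columns of the symmetric square root of
\[
a^\A_\delta=\frac12\int_{|z|<\delta}\eta^\A(z)\eta^\A(z)^T\nu_\A(dz).
\]
With $k>0$ and $\phi_x(y)=\phi(x+y)-\phi(x)$, the scheme of \cite[Section 3]{CJ} is \eqref{scheme} with\footnote{In \cite{CJ} the denominator is printed as $2k^2$. Since $a^\A_\delta$ already contains the factor $\frac12$, it must be $k^2$ for the consistency estimate stated there to hold.}
\begin{equation}\label{dq}
\I_h^\A\phi(x)=\sum_{i=1}^N\frac{i_h[\phi_x](kb_i^\A)+i_h[\phi_x](-kb_i^\A)}{k^2}
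+\int_{|z|\ge\delta}i_h[\phi_x](\eta^\A(z))\,\nu_\A(dz).
\end{equation}
The parameters are chosen as in \cite{CJ},
\begin{equation}\label{par}
\delta\asymp h^{\frac4{4+\sigma}}\qquad\text{and}\qquad k\asymp h^{\frac{2\sigma}{4+\sigma}},
\end{equation}
where $\asymp$ means that the ratio lies between two fixed positive constants.

\begin{lem}\label{lem:dq}
Assume (A.2), (A.3), and \eqref{par}. Then \eqref{dq} satisfies (S.1) and (S.2) with $\theta=\frac{4-\sigma}{4+\sigma}$.
\end{lem}

\begin{proof}
The weights in \eqref{dq} are nonnegative and independent of $x$. Since $k^2\asymp\delta^\sigma$, their sum is $2Nk^{-2}+\nu_\A(\{|z|\ge\delta\})\le C\delta^{-\sigma}$. This gives (S.1). It also shows that removing $i_h$ from \eqref{dq} changes the value by at most $Ch^2\delta^{-\sigma}\|D^2\phi\|$.

Once $i_h$ is removed, the integral in \eqref{dq} is by (A.3) exactly the part of $\I^\A\phi$ with $|z|\ge\delta$. Again by (A.3), it remains to compare
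\[
\frac12\int_{|z|<\delta}d^2_{\eta^\A(z)}\phi\ \nu_\A(dz)\qquad\text{and}\qquad\frac1{k^2}\sum_{i=1}^Nd^2_{kb_i^\A}\phi.
\]
We have $|d_y^2\phi-y^TD^2\phi\,y|\le C|y|^4\|D^4\phi\|$, and $|b_i^\A|^2\le C\delta^{2-\sigma}$ by \eqref{mom}. Hence both expressions equal $\mathrm{tr}[a_\delta^\A D^2\phi]$ up to an error of at most
\[
C\big(\delta^{4-\sigma}+k^2\delta^{4-2\sigma}\big)\|D^4\phi\|\le C\delta^{4-\sigma}\|D^4\phi\|.
\]
Finally, $h^2\delta^{-\sigma}\asymp\ell^2$ and $\delta^{4-\sigma}\asymp\ell^4$ for $\ell=h^{\frac{4-\sigma}{4+\sigma}}$.
\end{proof}

Theorem \ref{thm:main} now gives Theorems 3.6 and 3.8 of \cite{CJ}.

\begin{thm}\label{thm:dq}
Assume (A.1)--(A.3) and \eqref{par}. Let $u$ solve \eqref{eq}, and let $u_h$ solve \eqref{scheme} with \eqref{dq}. Then
\[
\|u-u_h\|\le
\begin{cases}
Ch^{\frac{4-\sigma}{4+\sigma}}&\text{for }0<\sigma<2,\\[0.1cm]
Ch^{\frac{\sigma(4-\sigma)}{4+\sigma}}&\text{for }1<\sigma<2,\text{ if (B.1) and (B.2) hold.}
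\end{cases}
\]
\end{thm}

\section{Powers of the discrete Laplacian}\label{sec:pow}

Let $0\le a^\A\le K$ and $\Delta_h=h^{-2}\sum_{i=1}^Nd^2_{he_i}$. In this section
\begin{equation}\label{pow}
\I^\A=-a^\A(-\Delta)^{\frac\sigma2}\qquad\text{and}\qquad\I_h^\A=-a^\A(-\Delta_h)^{\frac\sigma2},
\end{equation}
where for $L=\Delta$ and $L=\Delta_h$,
\[
-(-L)^{\frac\sigma2}\phi=\frac1{|\Gamma(-\frac\sigma2)|}\int_0^\infty\big(e^{tL}\phi-\phi\big)\frac{dt}{t^{1+\frac\sigma2}}.
\]
Here $\eta^\A(z)=z$ and $\nu_\A(dz)=a^\A c_{N,\sigma}|z|^{-N-\sigma}dz$. Thus, after enlarging $K$, (A.2) and (A.3) hold, and so does (B.1) if some $a^{\A_0}$ is positive.

\begin{lem}\label{lem:pow}
The operators \eqref{pow} satisfy (S.1) and (S.2) with $\theta=\frac2{2+\sigma}$.
\end{lem}

\begin{proof}
The operator $h^2\Delta_h+2N$ is a sum of $2N$ translations. By the exponential series, $e^{t\Delta_h}$ is therefore convolution with a probability measure on $h\zn$, whose mass outside the origin is at most $1-e^{-2Nt/h^2}\le\min(1,2Nt/h^2)$. This is integrable against $t^{-1-\sigma/2}dt$, so (S.1) holds.

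By Duhamel's formula and a Taylor expansion,
\[
\|e^{t\Delta_h}\phi-e^{t\Delta}\phi\|
=\Big\|\int_0^te^{(t-r)\Delta_h}(\Delta_h-\Delta)e^{r\Delta}\phi\,dr\Big\|
\le Ch^2\int_0^t\|D^4e^{r\Delta}\phi\|\,dr.
\]
Putting zero or two derivatives on the Gaussian kernel, we see that the last integrand is bounded both by $\|D^4\phi\|$ and by $Cr^{-1}\|D^2\phi\|$. We integrate against $t^{-1-\sigma/2}dt$ and change the order of integration. Using the first bound for $r<\ell^2$ and the second for $r>\ell^2$, we get
\[
\|\I^\A\phi-\I_h^\A\phi\|\le Ch^2\int_0^\infty r^{-\frac\sigma2}\|D^4e^{r\Delta}\phi\|\,dr
\le Ch^2\big(\ell^{2-\sigma}\|D^4\phi\|+\ell^{-\sigma}\|D^2\phi\|\big).
\]
The right hand side equals $C[\phi]_\ell$ when $\ell^{2+\sigma}=h^2$.
\end{proof}

Theorem \ref{thm:main} then yields the following result.

\begin{thm}\label{thm:pow}
Assume (A.1). Let $u$ and $u_h$ solve \eqref{eq} and \eqref{scheme} with the operators \eqref{pow}. Then
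\[
\|u-u_h\|\le
\begin{cases}
Ch^{\frac2{2+\sigma}}&\text{for }0<\sigma<2,\\[0.1cm]
Ch^{\frac{2\sigma}{2+\sigma}}&\text{for }1<\sigma<2,\text{ if (B.1) and (B.2) hold.}
\end{cases}
\]
\end{thm}

\begin{rem}
(a) Since $\frac2{2+\sigma}>\frac12$, this implies \cite[Theorem 4.2]{CJ} and improves its rates for every $\sigma\in(0,2)$. We do not claim that the new rates are sharp.

\smallskip
\noindent(b) The argument in Lemma \ref{lem:pow} comes from \cite[Lemma 4.22]{DEJ}, see also \cite{CJL}. The gain is due to splitting the integral at $\ell^2$ rather than at $1$. That second order accuracy needs only $2+\sigma$ derivatives is known in Fourier norms \cite{HZD}.
\end{rem}

\section{Proof of the error bounds}\label{sec:proof}

We assume (A.1), (A.2), (S.1), and (S.2) throughout. Fix an even mollifier $0\le\rho\in C_c^\infty(B_1)$ with integral $1$, and let $\rho_\eps=\eps^{-N}\rho(\cdot/\eps)$ and $v^\eps=v*\rho_\eps$. For all $\eps>0$ we have the usual bounds
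\begin{equation}\label{moll}
[v^\eps]_\eps\le C\|v\|\qquad\text{and}\qquad\|v^\eps-v\|+[v^\eps]_\eps\le C\eps\|v\|_{0,1}.
\end{equation}

\subsection{Comparison and averaging for the scheme}

\begin{lem}\label{lem:comp}
The scheme \eqref{scheme} has a unique bounded solution $u_h$. It is continuous and $\|u_h\|\le K/\lambda$. If $v$ is bounded and $F_h[v]\le\gamma$ for a constant $\gamma\ge0$, then $v\le u_h+\gamma/\lambda$.
\end{lem}

\begin{proof}
Let $\Lambda=K+\sup_\A\sum_\bj\kappa^\A_{h,\bj}$ and $Tv=v-F_h[v]/\Lambda$. Then $Tv(x)$ is an infimum of affine functions of the values of $v$, whose coefficients are nonnegative and have sum at most $1-\lambda/\Lambda$. For bounded $v$ and $w$ it follows that
\[
Tv-Tw\le(1-\lambda/\Lambda)\sup(v-w)^+.
\]
So $T$ is a contraction on the space of bounded uniformly continuous functions, and its fixed point solves \eqref{scheme}. The same inequality gives
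\[
\lambda\sup(v-w)^+\le\sup\big(F_h[v]-F_h[w]\big)^+.
\]
Since $|F_h[0]|\le K$, this proves the other claims.
\end{proof}

\begin{lem}\label{lem:av}
For all $h\in(0,1)$, $\eps>0$, and $y\in\rn$:
\begin{itemize}
\item[(i)] $\|u_h\|_{0,1}\le C$ and $F_h[u_h^\eps]\le C\eps$.
\smallskip
\item[(ii)] If (B.2) holds, then $d_y^2u_h\le C\min(1,|y|^p)\le C|y|^\sigma$ and $F_h[u_h^\eps]\le C\eps^\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be a probability measure with compact support. For each $\A$ we convolve the inequality $f^\A+c^\A u_h-\I_h^\A u_h\le0$ with $\mu$. Since $\I_h^\A$ commutes with convolution,
\[
F_h[u_h*\mu]\le\sup_\A\big\{f^\A-f^\A*\mu+c^\A\,(u_h*\mu)-(c^\A u_h)*\mu\big\}.
\]
By (A.1), the right hand side is at most $C\int|y|\,\mu(dy)$. If $\mu$ is a point mass, Lemma \ref{lem:comp} gives the Lipschitz bound. The choice $\mu=\rho_\eps\,dy$ gives the rest of (i).

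If (B.2) holds and $\mu$ is symmetric, the right hand side equals
\[
\sup_\A\Big\{-\frac12\int d_y^2f^\A\,\mu(dy)\Big\}\le C\int\min(1,|y|^p)\,\mu(dy).
\]
If $\mu$ has mass $\frac12$ at each of $\pm y$, Lemma \ref{lem:comp} gives the bound on $d_y^2u_h$. The choice $\mu=\rho_\eps\,dy$ gives the rest of (ii).
\end{proof}

Now let $h,h'\in(0,1)$ and $\ell=\max(h,h')^\theta$. By (S.2), $F_{h'}[\phi]\le F_h[\phi]+2K[\phi]_\ell$ for $\phi\in C_b^\infty$. With $\phi=u_h^\eps$, the two lemmas give Krylov's estimate
\begin{equation}\label{key}
u_h^\eps-u_{h'}\le C\big(\eps^s+[u_h^\eps]_\ell\big)\qquad\text{for all }\eps>0.
\end{equation}
It always holds with $s=1$, and it holds with $s=\sigma$ under (B.2).

\subsection{Strongly degenerate equations -- the proof of Theorem \ref{thm:main} (a)}
Take $s=1$ and $\eps=\ell$ in \eqref{key}. By \eqref{moll} and Lemma \ref{lem:av} (i),
\[
u_h-u_{h'}\le C\max(h,h')^\theta.
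\]
The roles of $h$ and $h'$ can be exchanged. Hence $u_h$ converges uniformly as $h\to0$, and the limit $u$ satisfies $\|u\|_{0,1}\le C$ and $\|u-u_h\|\le Ch^\theta$.

That $u$ is a viscosity solution follows by the usual argument \cite{BS}. Let $\phi\in C_b^\infty$, and let $u-\phi$ have a global maximum at $x_0$. For $\gamma>0$ put $\phi_\gamma=\phi+\gamma(1-e^{-|x-x_0|^2})$. By uniform convergence, for small $h$ the function $u_h-\phi_\gamma$ has a global maximum at a point $x_h$, and $x_h\to x_0$. By (S.1), $\I_h^\A u_h(x_h)\le\I_h^\A\phi_\gamma(x_h)$, so
\[
\sup_\A\big\{f^\A+c^\A u_h-\I_h^\A\phi_\gamma\big\}(x_h)\le0.
\]
We send $h\to0$ and then $\gamma\to0$. The limits are uniform in $\A$ by (A.1), (S.2), and \eqref{Ibd} applied to $D\phi_\gamma$ and to $\phi_\gamma-\phi$. This shows that $u$ is a subsolution, and the supersolution property is proved in the same way. By Lemma \ref{lem:uniq}, there is no other solution in $C_b(\rn)$.\hfill$\square$

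\subsection{Extra regularity of the exact solution}

\begin{lem}\label{lem:reg}
Assume also (A.3), (B.1), and (B.2). Then for all $x\in\rn$ and $\eps>0$,
\begin{gather}
\int_{\rn}|d_z^2u(x)|\,\frac{dz}{|z|^{N+\sigma}}\le C,\label{abs}\\
\|u^\eps-u\|+[u^\eps]_\eps\le C\eps^\sigma.\label{reg}
\end{gather}
\end{lem}

\begin{proof}
Let $\tau\in(0,1)$ and $w=u^\tau$, and write $\nu=\nu_{\A_0}$ and $\eta=\eta^{\A_0}$. By Lemma \ref{lem:av} (i), $\I_h^{\A_0}u_h^\tau\ge-C$. We send $h\to0$ in this inequality, using (S.2) and \eqref{Ibd}, and also in the bounds on $u_h$ in Lemma \ref{lem:av}. With $C$ independent of $\tau$, the result is
\[
\I^{\A_0}w\ge-C,\qquad\|w\|_{0,1}\le C,\qquad d_z^2w\le C|z|^p.
\]
The part of $\I^{\A_0}w$ with $|z|\ge1$ is bounded by $2K\|w\|$. By (A.3), the other part equals $\frac12\int_{|z|<1}d^2_{\eta(z)}w\,\nu(dz)$. Moreover, $|d^2_{\eta(z)}w-d^2_zw|\le C|z|^2$ by (B.1) and the Lipschitz bound. In view of \eqref{mom}, we therefore have
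\[
\int_{|z|<1}d_z^2w(x)\,\nu(dz)\ge-C.
\]
Since $|t|=2t^+-t$ and $p>\sigma$, another use of \eqref{mom} gives
\[
\int_{|z|<1}|d_z^2w(x)|\,\nu(dz)\le C\int_{|z|<1}|z|^p\,\nu(dz)+C\le C.
\]
Now \eqref{abs} follows from the lower bound on $\nu$ in (B.1), Fatou's lemma as $\tau\to0$, and the boundedness of $u$ for the region $|z|\ge1$.

For $m=2,4$, the kernel $D^m\rho_\eps$ is even and has integral zero. Hence
\[
u^\eps-u=\frac12\int d_z^2u\;\rho_\eps(z)\,dz\qquad\text{and}\qquad
D^mu^\eps=\frac12\int d_z^2u\;D^m\rho_\eps(z)\,dz.
\]
For $m=0,2,4$ we have
\[
\eps^m|D^m\rho_\eps(z)|\le C\eps^{-N}1_{|z|<\eps}\le C\eps^\sigma|z|^{-N-\sigma},
\]
so \eqref{reg} follows from \eqref{abs}.
\end{proof}

\begin{rem}
Although we do not need them, the lemma also gives the regularity results \cite[Corollary 2.6 and Theorem 2.7]{CJ}. By \eqref{abs}, $(-\Delta)^{\sigma/2}u$ is bounded. By \eqref{reg} with $\eps=|y|$, we have $|d_y^2u|\le C|y|^\sigma$. For $\sigma\in(1,2)$ this is the classical characterization of $C^{1,\sigma-1}$ by second differences \cite[Chapter V, \S4]{St}.
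\end{rem}

\subsection{Weakly non-degenerate equations -- the proof of Theorem \ref{thm:main} (b)}
Let $E=\|u-u_h\|<\infty$, $\ell=h^\theta$, and $\eps=M\ell$, where $M\ge1$ will be chosen at the end. All constants $C$ below are independent of $M$. Note that $[\phi]_\ell\le M^{-2}[\phi]_\eps$. We take $s=\sigma$ in \eqref{key} and send one or the other of the two mesh sizes to zero. This gives
\begin{align}
u^\eps-u_h&\le C\big(\eps^\sigma+M^{-2}[u^\eps]_\eps\big),\label{k1}\\
u_h^\eps-u&\le C\big(\eps^\sigma+M^{-2}[u_h^\eps]_\eps\big).\label{k2}
\end{align}

\smallskip
\noindent1) \emph{The bound on $u-u_h$.} By \eqref{k1} and \eqref{reg},
\begin{equation}\label{s1}
u-u_h\le C\eps^\sigma.
\end{equation}

\smallskip
\noindent2) \emph{The bound on $u_h^\eps-u$.} By \eqref{reg} and the first part of \eqref{moll},
\[
[u_h^\eps]_\eps\le[u^\eps]_\eps+[(u_h-u)^\eps]_\eps\le C\eps^\sigma+CE.
\]
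Hence \eqref{k2} implies
\begin{equation}\label{s2}
u_h^\eps-u\le C\eps^\sigma+CM^{-2}E.
\end{equation}

\smallskip
\noindent3) \emph{The bound on $u_h-u$.} Lemma \ref{lem:av} (ii) at the point $x-y$ says that
\[
u_h(x)\le2u_h(x-y)-u_h(x-2y)+C|y|^\sigma.
\]
Integrating against $\rho_\eps(y)\,dy$, we get
\[
u_h\le2u_h^\eps-u_h^{2\eps}+C\eps^\sigma.
\]
By \eqref{s1} and \eqref{reg}, $u_h^{2\eps}\ge u^{2\eps}-C\eps^\sigma\ge u-C\eps^\sigma$. Together with \eqref{s2}, this yields
\begin{equation}\label{s3}
u_h-u\le2(u_h^\eps-u)+C\eps^\sigma\le C\eps^\sigma+CM^{-2}E.
\end{equation}

\smallskip
By \eqref{s1} and \eqref{s3}, $E\le C_0\eps^\sigma+C_0M^{-2}E$ for some $C_0\ge1$ independent of $h$ and $M$. We take $M=\sqrt{2C_0}$ and conclude that $E\le2C_0M^\sigma h^{\theta\sigma}$.\hfill$\square$

\appendix
\section{Uniqueness of viscosity solutions}

The next lemma is a version of the standard comparison principle \cite{JK,BI}. It is used only to identify the Lipschitz function $\lim_{h\to0}u_h$ with any given viscosity solution.

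\begin{lem}\label{lem:uniq}
Assume (A.1) and (A.2). Let $v,w\in C_b(\rn)$ be a subsolution and a supersolution of \eqref{eq}, one of them uniformly continuous. Then $v\le w$.
\end{lem}

\begin{proof}
Here constants may also depend on $\|v\|$ and $\|w\|$. For $\tau\in(0,1)$ let
\[
\Phi(x,y)=v(x)-w(y)-|x-y|^2/\tau.
\]
Choose $(x_0,y_0)$ with $\Phi(x_0,y_0)>\sup\Phi-\tau/2$, and let $\psi(x)=1-e^{-|x-x_0|^2}$. Then $\Phi(x,y)-\tau\psi(x)$ attains its maximum at some $(\bar x,\bar y)$, and
\[
|\bar x-\bar y|^2\le C\tau,\qquad\sup(v-w)\le v(\bar x)-w(\bar y)+\tau.
\]
Put $\xi=2(\bar x-\bar y)/\tau$ and
\[
V(y)=(v-\tau\psi)(\bar x+y)-(v-\tau\psi)(\bar x),\qquad W(y)=w(\bar y+y)-w(\bar y).
\]
By maximality, $V\le W$, $V(y)\le\xi\cdot y+|y|^2/\tau$, and $W(y)\ge\xi\cdot y-|y|^2/\tau$.

Let $r\in(0,1)$. Mollifying whichever of $V$ and $W$ is uniformly continuous, we find $g\in C_b^\infty$ with $V-r^2\le g\le W+r^2$. Take a smooth $\chi$ with $1_{B_r}\le\chi\le1_{B_{2r}}$, and set
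\[
\phi_\pm=\chi\,\big(\xi\cdot y\pm|y|^2/\tau\big)+(1-\chi)(g\pm r^2).
\]
Then $V\le\phi_+$ and $W\ge\phi_-$, with equality at $0$. Since $0\le\phi_+-\phi_-\le C\tau^{-1}\min(|y|^2,r^2)$, (A.2) and \eqref{mom} give $\I^\A(\phi_+-\phi_-)(0)\le C\tau^{-1}r^{2-\sigma}$.

We test $v$ at $\bar x$ with $\phi_+(\cdot-\bar x)+\tau\psi$, test $w$ at $\bar y$ with $\phi_-(\cdot-\bar y)$, and subtract. By (A.1) and \eqref{Ibd},
\[
\lambda\big(v(\bar x)-w(\bar y)\big)\le C\big(|\bar x-\bar y|+\tau+\tau^{-1}r^{2-\sigma}\big).
\]
Sending $r\to0$ and then $\tau\to0$, we get $\sup(v-w)\le0$.
\end{proof}

\end{document}
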